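\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ii}{\mathrm i}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Surfaces with many lines in degrees $14$, $18$ and $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth complex surfaces in $\IP_3$ of degrees $14$, $18$ and $32$ containing at least $724$, $1044$ and $3664$ lines. The previous records, held by the Fermat surfaces, were $588$, $972$ and $3072$. We also prove that a configuration of lines which is a complete intersection on a smooth surface of degree $d\geq3$ has at most $d(7d-12)$ members. This is sharp for $d=3,4,6,8,12$.
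\end{abstract}

\maketitle

\section{Introduction}

How many lines can lie on a smooth complex surface of degree $d\geq3$ in $\IP_3$? Call the maximum $\ell(d)$. Only two values are known: $\ell(3)=27$ and $\ell(4)=64$. The second was stated by Segre \cite{Segre}, whose proof was corrected by Rams--Sch\"utt \cite{RS}. In general
$$
3d^2\leq\ell(d)\leq 11d^2-30d+18.
$$
The lower bound comes from the Fermat surface, and the upper bound is due to Bauer--Rams \cite{BR}.

Few surfaces are known to have more lines than the Fermat surface. Write $u=(x,y)$ and $v=(z,t)$. Caporaso--Harris--Mazur \cite{CHM} gave such examples of the kind $\phi(u)=\psi(v)$ in degrees $4,6,8,12,20$. Boissi\`ere--Sarti \cite{BS} proved that in every other degree an equation of this kind yields at most $3d^2$ lines, and they found $352$ lines on a symmetric octic. Recently Yu--Zhu \cite{YZ} obtained $\ell(5)\geq85$ and $\ell(10)\geq356$. To our knowledge these seven degrees are the only ones in which $\ell(d)>3d^2$ has been shown.

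We add three degrees to this list. We start from a factorization $\phi=AB$ and insert the mixed terms $A(u)B(v)$ and $A(v)B(u)$ in the equation. The factors are chosen among Klein's octahedral forms $f_6,f_8,f_{12}$ and icosahedral forms $g_{12},g_{20}$, recalled in Section \ref{s:general}.

\medskip
\noindent{\bf Theorem \ref{th:records}.} {\it Put $A_u=A(x,y)$, $A_v=A(z,t)$, and similarly for $B$. The following surfaces are smooth and contain at least the indicated number of lines:}
$$
\begin{array}{|c|c|c|c|}
\hline
d&(A,B)&\text{equation}&\text{lines}\\
\hline\hline
14&(f_6,f_8)&A_uB_u+A_vB_v-13(A_uB_v+A_vB_u)=0&724\\
\hline
18&(f_6,f_{12})&2\sqrt{-2}\,(A_uB_u+A_vB_v)+17(A_uB_v+A_vB_u)=0&1044\\
\hline
32&(g_{12},g_{20})&64(A_uB_u-A_vB_v)+31(A_uB_v-A_vB_u)=0&3664\\
\hline
\end{array}
$$

\medskip
The closest earlier examples are in \cite{YZ}. Their surface of degree $10$ and their quintics with $79$ lines have equations of this shape, with $A=xy$ and $B=x^{d-2}+y^{d-2}$; the lines are counted there by computer. The proofs below can be checked by hand.

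In the other direction, Boissi\`ere--Sarti noticed that the best examples in degrees $4,6,8,12$ all have $d(7d-12)$ lines. Following Segre, they proved this bound for surfaces with $d$ coplanar lines, none of which is of the second kind. We prove it under a different hypothesis, which all four examples satisfy.

\medskip
\noindent{\bf Theorem \ref{th:bound}.} {\it Let $C$ be a sum of distinct lines on a smooth surface of degree $d\geq3$, with hyperplane class $H$. Then $C-(7d-12)H$ is not big. In particular, if $C$ is numerically proportional to $H$, it consists of at most $d(7d-12)$ lines.}

\medskip
Thus $352$ is the exact maximum for complete intersections of lines on smooth octics. We do not settle whether $\ell(d)\leq d(7d-12)$ holds without any hypothesis, nor whether $\ell(d)>3d^2$ for infinitely many $d$.

Section \ref{s:general} collects the facts on polyhedral forms that we need. Section \ref{s:mixed} describes the lines on surfaces with mixed terms, and Section \ref{s:symmetric} treats the three examples. Section \ref{s:bound}, which is independent of the others, contains the upper bound.

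\section{General results}
\label{s:general}

\subsection{Polyhedral forms}

We write $Z(A)\subset\IP_1$ for the set of zeros of a binary form $A$, and $w=x/y$ for the affine coordinate. Let $\cT\subset\cO$ and $\cI$ be the tetrahedral, octahedral and icosahedral subgroups of $\PGL(2,\IC)$, of orders $12$, $24$ and $60$. By Klein \cite[I.2]{Klein}, the forms
\begin{align*}
f_6&=xy(x^4-y^4),\\
f_8&=x^8+14x^4y^4+y^8,\\
f_{12}&=(x^4+y^4)(x^8-34x^4y^4+y^8)
\end{align*}
vanish at the vertices, the face centres and the edge midpoints of an octahedron. The forms
\begin{align*}
g_{12}&=xy(x^{10}+11x^5y^5-y^{10}),\\
g_{20}&=x^{20}-228x^{15}y^5+494x^{10}y^{10}+228x^5y^{15}+y^{20}
\end{align*}
vanish at the vertices and the face centres of an icosahedron. Each of these sets is an orbit of the corresponding group, and all orbits of $\cI$ other than $Z(g_{12})$ have more than twelve points.

\begin{lemma}\label{l:characters}
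The function $f_6^4/f_8^3$ is $\cO$-invariant and $g_{12}^5/g_{20}^3$ is $\cI$-invariant. The stabilizer of $f_6^2/f_{12}$ in $\cO$ is $\cT$.
\end{lemma}

\begin{proof}
Each function has an invariant divisor, so the group acts on it by a character. The group $\cI$ has no non-trivial character. The group $\cO$ has exactly one, with kernel $\cT$, and it takes the value $-1$ on $w\mapsto\ii w$. The substitution $x\mapsto\ii x$ multiplies $f_6$ by $\ii$ and fixes $f_8$ and $f_{12}$.
\end{proof}

\begin{lemma}\label{l:congruences}
Put $\phi_p=x^py-xy^p$. Then
$$
f_6f_8\equiv\phi_{13}\bmod 13,\qquad f_6f_{12}\equiv\phi_{17}\bmod 17,\qquad g_{12}g_{20}\equiv\phi_{31}\bmod 31.
$$
\end{lemma}

\begin{proof}
The first two follow from $14\equiv1\bmod13$ and $34\equiv0\bmod17$. For the third,
\begin{align*}
g_{12}g_{20}=xy\big(&x^{30}-217x^{25}y^5-2015x^{20}y^{10}+5890x^{15}y^{15}\\
&+2015x^{10}y^{20}-217x^5y^{25}-y^{30}\big),
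\end{align*}
where $217=7\cdot31$, $2015=65\cdot31$ and $5890=190\cdot31$.
\end{proof}

\subsection{The icosahedron in tetrahedral position}

The next statement is classical. We include the computation since the constants matter.

\begin{lemma}\label{l:position}
After a linear change of the variables $x,y$, the forms $g_{12}$ and $g_{20}$ become non-zero multiples of
$$
f_{12}-\kappa_1f_6^2\quad\text{and}\quad f_8\,(f_{12}-\kappa_2f_6^2),
\qquad\text{where }\kappa_1=\frac{22\sqrt5}{5},\quad\kappa_2=-\frac{38\sqrt5}{3}.
$$
\end{lemma}

\begin{proof}
Identify $\IP_1$ with the sphere by stereographic projection, so that $Z(f_6)$ lies on the coordinate axes. Let $\tau=(1+\sqrt5)/2$. Rotate the icosahedron so that its vertices point towards the cyclic permutations of $(\pm1,0,\pm\tau)$. They form a $\cT$-orbit. Eight face centres point towards $(\pm1,\pm1,\pm1)$ and form $Z(f_8)$. The other twelve form the $\cT$-orbit of the direction $(\tau^2,0,1)$.

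The function $f_{12}/f_6^2$ has degree twelve and is $\cT$-invariant, so both orbits of length twelve are fibres of it. With $s=w^2+w^{-2}$ we have
$$
\frac{f_{12}}{f_6^2}=\frac{s(s^2-36)}{s^2-4}.
$$
The direction $(1,0,h)$ corresponds to a real $w$ with $w-w^{-1}=2h$, so $s=4h^2+2$. For $h=\tau$ we get $s=8+2\sqrt5$ and the value $\kappa_1$. For $h=\tau^{-2}$ we get $s=16-6\sqrt5$ and the value $\kappa_2$.
\end{proof}

\section{Surfaces with mixed terms}
\label{s:mixed}

Let $A,B$ be binary forms of positive degrees $a,b$ such that $AB$ has simple zeros, and let $d=a+b\geq3$. We study the surface $\cS$ defined by
$$
F(u,v)=m_1A(u)B(u)+m_2A(u)B(v)+m_3A(v)B(u)+m_4A(v)B(v),
$$
where the $m_j$ are constants and $m_1m_4\neq0$.

\subsection{Configuration of the lines}

For $T\in\GL(2,\IC)$, let $L_T$ be the line $v=Tu$ and let $\overline T$ be the class of $T$ in $\PGL(2,\IC)$. Different matrices give different lines, and none of these lines meets the axes $u=0$ and $v=0$.

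Fix a finite group $G\subset\PGL(2,\IC)$ which preserves each of $Z(A)$ and $Z(B)$. Put $k=\gcd(a,b)$, and let $G_0\subset G$ be the stabilizer of the rational function $A^{b/k}/B^{a/k}$. The first two parts of the next statement adapt the count of \cite{CHM,BS}, where $m_2=m_3=0$.

\begin{proposition}\label{p:count}
Assume that $\cS$ is smooth.
\begin{enumerate}
\item It contains $a^2+b^2$ lines meeting both axes.
\item It contains $d\,|G|$ lines $L_M$ with $\overline M\in G$.
\item Suppose that it contains a line $L_T$ with $\overline T\notin G$, and put $K=G_0\cap\overline T^{\,-1}G_0\overline T$. Then it contains at least $k\,|G_0|^2/|K|$ lines $L_M$ with $\overline M\notin G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Join a zero of $A$ on one axis to a zero of $A$ on the other. Both $A(u)$ and $A(v)$ vanish on the resulting line, hence so does $F$. The same holds for $B$.

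(2) Let $g$ be a matrix representing an element of $G$. Then $A\circ g=\alpha A$ and $B\circ g=\beta B$ for non-zero constants $\alpha,\beta$, and
$$
F(u,\lambda gu)=A(u)B(u)P(\lambda),\qquad
P(\lambda)=m_1+m_2\beta\lambda^b+m_3\alpha\lambda^a+m_4\alpha\beta\lambda^d.
$$
The polynomial $P$ has degree $d$ and $P(0)\neq0$. Each root $\lambda$ gives a line $L_{\lambda g}\subset\cS$, so it suffices to show that the roots are simple.

The lines $L_{\lambda g}$ belong to one ruling of the smooth quadric defined by $Q=\det(gu,v)$. If $\lambda$ is a multiple root, the restriction of $F$ to this quadric vanishes to order at least two along $L_{\lambda g}$. Along this line we then have $\nabla F=h\,\nabla Q$, where $h$ is a binary form of degree $d-2\geq1$. A zero of $h$ is a singular point of $\cS$, a contradiction.

(3) If $g$ represents an element of $G_0$, then $\alpha^{b/k}=\beta^{a/k}$. The exponents are coprime, so $\alpha=\mu^{a/k}$ and $\beta=\mu^{b/k}$ for some $\mu\in\IC^*$. After dividing $g$ by a $k$-th root of $\mu$, we may assume that $g$ fixes both $A$ and $B$.

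Let $g,g'$ be two such matrices and let $\zeta^k=1$. The map $(u,v)\mapsto(g^{-1}u,\zeta g'v)$ fixes $F$ and sends $L_T$ to $L_{\zeta g'Tg}$. We thus obtain at least $k$ lines for each element of the double coset $G_0\overline TG_0$. This double coset is disjoint from $G$ and has $|G_0|^2/|K|$ elements.
\end{proof}

\begin{remark}
When $m_2=m_3=0$, there are $d^2$ lines meeting both axes. The mixed terms remove $2ab$ of these, but they do not change the count in (2). We shall choose their coefficients so that (3) applies and more than makes up for the loss.
\end{remark}

\section{Symmetric surfaces}
\label{s:symmetric}

Let $\cS_{14},\cS_{18},\cS_{32}$ be the three surfaces in the table of the introduction, and let $F_{14},F_{18},F_{32}$ be the left-hand sides of their equations. We take $\sqrt{-2}=\ii\sqrt2$.

\begin{theorem}\label{th:records}
The surfaces $\cS_{14}$, $\cS_{18}$ and $\cS_{32}$ are smooth and contain at least $724$, $1044$ and $3664$ lines respectively.
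\end{theorem}

We first prove smoothness, and then exhibit one suitable line $L_T$ on each surface.

\subsection{Smoothness}

In each case $p=d-1$ is prime, and $F_d$ has coefficients in $\IZ[\sqrt{-2}]$. Reduce modulo a prime ideal above $p$. The mixed terms disappear, and by Lemma \ref{l:congruences} we are left with a non-zero multiple of
$$
(x^py-xy^p)\pm(z^pt-zt^p).
$$
Up to sign, its partial derivatives are $y^p,x^p,t^p,z^p$, which have no common zero in $\IP_3$. So the resultant of the partial derivatives of $F_d$ has non-zero reduction. It is therefore non-zero, and $\cS_d$ is smooth.

\subsection{Surfaces with octahedral symmetries}

Here $A=f_6$ and $G=\cO$. Let $e$ be a complex number with $|e|>1$, and choose $\varepsilon$ with $\varepsilon^4=e$. Consider the line $L_T$ parametrized by
$$
u=(\varepsilon r,\varepsilon^{-1}s),\qquad v=(\varepsilon^{-1}r,\varepsilon s),\qquad [r:s]\in\IP_1.
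$$
Then $\overline T(w)=w/e$, so $\overline T\notin\cO$.

An element of $K$ preserves the two sets
$$
Z(f_6)=\{0,\infty,\pm1,\pm\ii\},\qquad
\overline T^{\,-1}Z(f_6)=\{0,\infty,\pm e,\pm\ii e\}.
$$
It preserves their intersection $\{0,\infty\}$, so it has the form $w\mapsto\ii^jw^{\pm1}$. The exponent $-1$ is impossible because $|e|\neq1$. Hence
\begin{equation}\label{e:K}
K\subset G_0\cap\langle w\mapsto\ii w\rangle.
\end{equation}

For $n\in\IZ$ put
$$
p_n=e^nr^4-e^{-n}s^4,\qquad q_n=e^nr^4+e^{-n}s^4,\qquad c_n=e^n+e^{-n}.
$$
On $L_T$ we have $A_u=rs\,p_1$ and $A_v=rs\,p_{-1}$. Expanding the products gives
\begin{align}
q_mq_n&=e^{m+n}r^8+c_{m-n}\,r^4s^4+e^{-m-n}s^8,\label{e:qq}\\
p_mq_n+p_{-m}q_{-n}&=c_{m+n}\,(r^8-s^8).\label{e:pq}
\end{align}

$\bullet$ {\bf Degree $14$.} Here $B=f_8$. Take $e=2+\sqrt3$, so that $c_1=4$, $c_2=14$ and $c_3=52$. By \eqref{e:qq}, on $L_T$ we have $B_u=q_0q_2$ and $B_v=q_0q_{-2}$. By \eqref{e:pq},
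$$
F_{14}|_{L_T}=rs\,q_0\,(r^8-s^8)\,(c_3-13c_1)=0.
$$
We have $k=2$, and $G_0=\cO$ by Lemma \ref{l:characters}. By \eqref{e:K}, $|K|\leq4$. Proposition \ref{p:count} gives at least
$$
(6^2+8^2)+14\cdot24+\frac{2\cdot24^2}{4}=100+336+288=724
$$
lines.

$\bullet$ {\bf Degree $18$.} Here $B=f_{12}$. Take $e$ with $e^2=\ii(3+2\sqrt2)$, so that $c_2=4\sqrt{-2}$ and $c_4=c_2^2-2=-34$. By \eqref{e:qq}, on $L_T$ we have $B_u=q_1\cdot q_{-1}q_3$ and $B_v=q_{-1}\cdot q_1q_{-3}$. By \eqref{e:pq},
$$
F_{18}|_{L_T}=rs\,q_1q_{-1}\,(r^8-s^8)\,\big(2\sqrt{-2}\,c_4+17c_2\big)=0.
$$
We have $k=6$, and $G_0=\cT$ by Lemma \ref{l:characters}. Since $\cT$ has no element of order four, \eqref{e:K} gives $|K|\leq2$. We obtain at least
$$
(6^2+12^2)+18\cdot24+\frac{6\cdot12^2}{2}=180+432+432=1044
$$
lines.

\subsection{A surface with icosahedral symmetries}

Apply the change of variables of Lemma \ref{l:position} to both $u$ and $v$, and conjugate $\cI$ accordingly. Rescaling $A$ or $B$ only rescales $F_{32}$, so we may assume that
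$$
A=f_{12}-\kappa_1f_6^2,\qquad B=f_8\,(f_{12}-\kappa_2f_6^2).
$$
Take $T(x,y)=(\ii x,y)$. It fixes $f_8$ and $f_{12}$ and changes the sign of $f_6^2$. On $L_T$, with all forms on the right evaluated at $u$, we get
\begin{align*}
A_uB_u-A_vB_v&=-2(\kappa_1+\kappa_2)\,f_6^2f_8f_{12},\\
A_uB_v-A_vB_u&=-2(\kappa_1-\kappa_2)\,f_6^2f_8f_{12}.
\end{align*}
Now $\kappa_1+\kappa_2=-124\sqrt5/15$ and $\kappa_1-\kappa_2=256\sqrt5/15$. Since $64\cdot124=31\cdot256$, the line $L_T$ lies on $\cS_{32}$.

Here $k=4$ and $G_0=G=\cI$. The form $A\circ T$ is not proportional to $A$, so $\overline T\notin\cI$. The group $K$ preserves $Z(A\circ T)$, a set of twelve points different from $Z(A)$. It is therefore a proper subgroup of $\cI\cong\mathfrak A_5$, and $|K|\leq12$. We obtain at least
$$
(12^2+20^2)+32\cdot60+\frac{4\cdot60^2}{12}=544+1920+1200=3664
$$
lines. This completes the proof of Theorem \ref{th:records}.\qed

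\section{A uniform bound}
\label{s:bound}

In this section $\cS=\{F=0\}$ is any smooth surface of degree $d\geq3$, with hyperplane class $H$.

\begin{theorem}\label{th:bound}
Let $C$ be a sum of distinct lines on $\cS$. Then $C-(7d-12)H$ is not big. In particular, if $C$ is numerically proportional to $H$, it consists of at most $d(7d-12)$ lines.
\end{theorem}

We rely on two classical results.
\begin{itemize}
\item (Monge--Salmon--Cayley; see \cite[Theorem 13]{Kollar}.) If at every point of an irreducible complex surface in $\IP_3$ some line has contact of order at least four, then the surface is ruled by lines.
\item (Bogomolov--Sommese; see \cite[Corollary 6.9]{EV}.) If $D$ is a simple normal crossing divisor on a smooth complex projective surface $Y$, then no invertible subsheaf of $\Omega^1_Y(\log D)$ is big.
\end{itemize}
Bounding curves by means of logarithmic forms is an idea of Bogomolov and Miyaoka; see \cite{Miyaoka} for skew lines. The tensor $\psi$ below is, up to a factor, one of the two terms of the Darboux--Fubini cubic form of projective differential geometry.

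\begin{proof}
The second assertion follows from the first, since a divisor $C\equiv eH$ consists of $de$ lines. For the first, we construct a cubic differential, show that it vanishes along $C$ as a logarithmic differential, and apply the theorem of Bogomolov--Sommese.

$\bullet$ {\it The cubic differential.} In an affine chart, for $P\in\cS$ and $\xi\in T_P\cS$, expand
$$
F(P+s\xi)=s^2\Phi_2(\xi)+s^3\Phi_3(\xi)+\cdots.
$$
If the equation is multiplied by a unit, then $\Phi_2$ is multiplied by this unit, and so is $\Phi_3$ modulo multiples of $\Phi_2$. A change of affine chart also reparametrizes the line, which again alters $\Phi_3$ only by a multiple of $\Phi_2$. Thus $\Phi_2$ is a section of $\Sym^2\Omega^1_\cS(dH)$, and $\Phi_3$ is a section of $\Sym^3\Omega^1_\cS(dH)$ modulo multiples of $\Phi_2$. Since $\cS$ is not a plane, $\Phi_2\neq0$.

Over a finite extension $\mathbb K$ of $\IC(\cS)$, factor $\Phi_2=\theta_1\theta_2$. In local coordinates $x,y$ on $\cS$, write $\theta_j=\alpha_j\,dx+\beta_j\,dy$ and put
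$$
\psi=\Phi_3(\beta_2\,\partial_x-\alpha_2\,\partial_y)\cdot\theta_1^3.
$$
This expression does not change if $(\theta_1,\theta_2)$ is replaced by $(\lambda\theta_1,\lambda^{-1}\theta_2)$, or if a multiple of $\Phi_2$ is added to $\Phi_3$. It has degree three in $\Phi_2$ and degree one in $\Phi_3$. The vector $\beta_2\partial_x-\alpha_2\partial_y$ corresponds to $\theta_2$ under the isomorphism $\Omega^1_\cS\cong T_\cS\otimes K_\cS$, and it enters three times. Since
$$
4dH+3K_\cS=(7d-12)H,
$$
the expression $\psi$ defines a rational section, over $\mathbb K$, of $\Sym^3\Omega^1_\cS((7d-12)H)$.

If $\psi$ were zero, $\Phi_2$ and $\Phi_3$ would have a common zero direction at the general point of $\cS$, hence at every point. Then $\cS$ would be ruled, whereas it contains only finitely many lines. So $\psi\neq0$.

$\bullet$ {\it Vanishing along the lines.} Let $\cS'\to\cS$ be the blow-up of the points lying on at least three lines of $C$. The reduced preimage $D'$ of $C$ has simple normal crossings. Let $Y_0$ be the normalization of $\cS'$ in $\mathbb K$. Trivialize $H$ locally on $\cS$, and let $c$ be a local equation of $C$. We claim that $\psi/c$ is a regular section of the pull-back to $Y_0$ of $\Sym^3\Omega^1_{\cS'}(\log D')$.

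As $Y_0$ is normal, it suffices to check this along each prime divisor $E$ of $Y_0$. Let $\nu$ be its valuation. For a form in $dx,dy$, let $\nu$ denote the least valuation of its coefficients. Gauss's lemma gives $\nu(\theta_1)+\nu(\theta_2)=\nu(\Phi_2)$, hence
\begin{equation}\label{e:val}
\nu(\psi)\geq3\nu(\Phi_2)+\nu(\Phi_3)\geq0.
\end{equation}
This proves the claim when $E$ does not lie over $D'$.

In the two remaining cases, choose affine coordinates in which $\cS$ is locally an analytic graph $z=f(x,y)$. For the equation $f-z$, the coefficients of $\Phi_n$ are constant multiples of the partial derivatives of $f$ of order $n$.

Suppose first that $E$ lies over the exceptional curve of a point where $j\geq3$ lines of $C$ meet. Take this point as the origin, with tangent plane $z=0$, and normalize $\nu$ by $\nu(x)=\nu(y)=1$. The $j$ lines lie in the tangent plane, so $f$ vanishes to order at least $j$ and $\nu(\Phi_n)\geq j-n$. Moreover $dx$ and $dy$, viewed as logarithmic forms on $\cS'$, vanish along the exceptional curve. By \eqref{e:val}, the order of $\psi$ as a logarithmic differential is at least
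$$
3(j-2)+(j-3)+3=4j-6\geq j=\nu(c).
$$

Suppose next that $E$ lies over a line of $C$. Work at a general point of this line, with coordinates in which the line is $y=z=0$. Take $c=y$ and normalize $\nu$ by $\nu(y)=1$. Since $f(x,0)=0$, the coefficient of $dx^n$ in $\Phi_n$ is divisible by $y$. Rescale the factors so that $\nu(\theta_1)\geq0$ and $\nu(\theta_2)\geq0$. Then
$$
\nu(\alpha_1)+\nu(\alpha_2)\geq1,\qquad
\nu\big(\Phi_3(\beta_2\partial_x-\alpha_2\partial_y)\big)\geq\min\{1,\nu(\alpha_2)\}.
$$
In the logarithmic basis we have $\theta_1=\alpha_1\,dx+y\beta_1\,\frac{dy}{y}$. So the order of $\psi$ as a logarithmic differential is at least
$$
\min\{1,\nu(\alpha_2)\}+3\min\{1,\nu(\alpha_1)\}\geq1=\nu(c).
$$
The claim follows.

$\bullet$ {\it Conclusion.} Choose a projective resolution $Y\to Y_0$ on which the reduced preimage $D$ of $D'$ has simple normal crossings, and let $\pi:Y\to\cS$ be the induced map. Logarithmic forms pull back to logarithmic forms, and $\pi$ is generically \'etale. Hence $\psi$ gives a non-zero map
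$$
\pi^*\mathcal O_\cS\big(C-(7d-12)H\big)\longrightarrow\Sym^3\Omega^1_Y(\log D).
$$
Let $N\subset\Omega^1_Y(\log D)$ be the saturated subsheaf of rank one generically spanned by $\theta_1$. It is reflexive, hence invertible. Outside a finite set, $N^{\otimes3}$ is a subbundle of $\Sym^3\Omega^1_Y(\log D)$, and it contains the image of our map. The resulting map to $N^{\otimes3}$ extends over the finite set. If $C-(7d-12)H$ were big, then $N$ would be big, contradicting the theorem of Bogomolov--Sommese.
\end{proof}

\begin{corollary}
For $d=3,4,6,8,12$, the largest number of distinct lines on a smooth surface of degree $d$ whose sum is numerically proportional to $H$ is exactly $27$, $64$, $180$, $352$, $864$ respectively.
\end{corollary}

\begin{proof}
These numbers are the values of $d(7d-12)$, so we only need examples.

$\bullet$ For $d=3$, the $27$ lines are cut out by nine planes.

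$\bullet$ For $d=4,6,12$, take the surface $\phi(u)=\phi(v)$, where $Z(\phi)$ is the set of vertices of a tetrahedron, an octahedron or an icosahedron. Let $G$ be its rotation group. The sum $J$ of the $d^2$ lines meeting both axes is cut out by $\phi(u)$, so $J\sim dH$. For each $\overline g\in G$, the quadric $\det(gu,v)=0$ cuts out $d$ lines $L_{\lambda g}$ and $d$ lines of $J$. Since $G$ is transitive on $Z(\phi)$, each line of $J$ occurs in this way $|G|/d$ times. The sum of all the lines $L_{\lambda g}$ is therefore linearly equivalent to $2|G|H-|G|H$. Adding $J$ gives a sum of distinct lines of class $(d+|G|)H$, and $d+|G|=7d-12$ in the three cases.

$\bullet$ For $d=8$, take the octic with $352$ lines of \cite{BS}. Its equation is the basic invariant of degree $8$ of the reflection group $G_{31}$ (see \cite{Bonnafe}), whose degrees are $8,12,20,24$ \cite{ST}. Its quotient by this group is the weighted projective plane $\IP(12,20,24)$, whose divisor class group has rank one. Every invariant divisor on the octic is thus numerically proportional to $H$. This applies to the sum of all its lines.
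\end{proof}

\end{document}
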